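\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Root subgroups and derangements of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

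\begin{abstract}
Burness and Tong-Viet classified the finite primitive permutation groups in which all derangements have order a power of one prime. We give a shorter proof. Its main step is an elementary proposition on long root subgroups, which replaces the analysis of maximal subgroups for the classical groups of dimension at least $5$ and the groups of type $F_4$ and $E_n$, apart from six small groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$ with $|\Omega|>1$, and let $H$ be a point stabilizer. A \emph{derangement} is an element without fixed points, that is, one with no conjugate in $H$. Jordan showed that derangements exist, and Fein, Kantor and Schacher \cite{FKS} showed that one of them has prime power order; see \cite{Harper} for a recent survey. We are concerned with the following property, where $r$ is a prime:
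\begin{equation}\tag{$\star$}
\text{every derangement in $G$ is an $r$-element.}
\end{equation}
Write $\Ed(G)$ for the set of orders of derangements. The three theorems below are the main results of Burness and Tong-Viet \cite{BT}.

\begin{Theorem}\label{t1}
A finite primitive group satisfying $(\star)$ is almost simple or affine.
\end{Theorem}

\begin{Theorem}\label{t2}
An almost simple primitive group $G$ satisfies $(\star)$ if and only if $(G,H,r)$ appears, up to isomorphism, in Table \ref{main}. In particular, all its derangements then have order $r$ exactly when $|\Ed(G)|=1$.
\end{Theorem}

\begin{table}[h]
$$\begin{array}{llll}\hline
G & H & \Ed(G) & \text{Conditions}\\ \hline
\LL_3(q) & \PP_1,\PP_2 & r & q^2+q+1=(3,q-1)r\\
 & & r,r^2 & q^2+q+1=3r^2\\
\LL_2(q) & \PP_1 & r,\dots,r^e & q=2r^e-1\\
 & \PP_1,\DD_{2(q-1)} & r & r=q+1 \text{ a Fermat prime}\\
 & \DD_{2(q+1)} & r & r=q-1 \text{ a Mersenne prime}\\
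\mathrm{PGL}_2(q) & N_G(\PP_1) & 2,\dots,2^{e+1} & r=2,\ q=2^{e+1}-1 \text{ prime}\\
\PGaL_2(q) & N_G(\DD_{2(q+1)}) & r & r=q-1\ge7 \text{ a Mersenne prime}\\
\LL_2(8),\ \PGaL_2(8) & N_G(\PP_1),N_G(\DD_{14}) & 3,9 & r=3\\
\mathrm{M}_{11} & \LL_2(11) & 4,8 & r=2\\ \hline
\end{array}$$
\caption{The almost simple examples}\label{main}
\end{table}

\begin{Remark}
The condition $r\ge7$ for $\PGaL_2(q)$ is not displayed in \cite[Table 1]{BT}, although it is what is proved there. It is needed, since $\PGaL_2(4)$ has derangements of orders $2$ and $3$ on six points.
\end{Remark}

\begin{Theorem}\label{t3}
Let $G=HV$ be an affine primitive group with socle $V=\F_p^k$. Then $(\star)$ holds if and only if $r=p$ and no nontrivial $p'$-element of $H$ fixes a nonzero vector. Equivalently, $r=p$ and all two-point stabilizers are $p$-groups.
\end{Theorem}

Nearly all the work lies in Theorem \ref{t2}. The proof in \cite{BT} takes the groups of Lie type family by family, using published determinations of the maximal overgroups of chosen semisimple elements, together with machine computation. Bubboloni, Spiga and Weigel \cite[Theorem 11.3]{BSW} later deduced the theorem from their book-length classification of normal $2$-coverings.

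Our proof rests on one observation. If $z$ is a long root element and $y\ne1$ is a semisimple element commuting with it, then $zy$ has a fixed point, whatever $r$ is. So $H$ meets some root subgroups. Once $H$ is known to be transitive on these, all the elements $zy$ can be moved into the $H$-normalizer of a \emph{single} root subgroup $Z$. This normalizer is then too large to leave a proper part of $O_p(N_G(Z))/Z$ invariant, which forces $H=G$. Proposition \ref{key} makes this precise.

We still use the classification of finite simple groups. We also use the lists of maximal subgroups for eleven families of small rank, for $\Sp_6(q)$, and for the individual groups in Table \ref{spor}. We need neither Aschbacher's theorem nor any overgroup theorem in unbounded rank, nor the maximal subgroups of $F_4(q)$ or $E_n(q)$, and there is no machine computation. The geometry of pairs of root subgroups that we use is that of \cite{AS,Coop,Kantor}, but we do not use the classifications of subgroups in \cite{Coop,Kantor}. We believe that the use of root elements in derangement problems goes back to \cite{FKS}. Lemma \ref{cent} is taken from \cite{BT} and Lemma \ref{coset} from \cite{GMS}, and both are reproved here. Our treatment of the sporadic, alternating and small rank groups condenses that of \cite{BT}.

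Section 2 collects preliminaries. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 3, 4 and 5.

\medskip\noindent\emph{Notation.} Groups of Lie type are defined over $\F_q$, where $q=p^f$ and $p$ is prime. In a classical group, $\PP_i$ is the stabilizer of a totally singular $i$-space (of any $i$-space in $\LL_n(q)$). The dihedral group of order $m$ is $\DD_m$.

\section{Preliminaries}

\begin{lemma}\label{cent}
If $(\star)$ holds and $x$ is a derangement, then $C_G(x)$ is an $r$-group.
\end{lemma}
\begin{proof}
If $y\in C_G(x)$ has prime order $s\ne r$, then $x$ is a power of $xy$. So $xy$ is a derangement of order divisible by $s$.
\end{proof}

\begin{lemma}\label{coset}
Let $N$ be a transitive normal subgroup of $G$. If an element of $Ng$ has two fixed points, then $Ng$ contains a derangement.
\end{lemma}
\begin{proof}
Each point is fixed by $|N|/|\Omega|$ elements of $Ng$, so the average number of fixed points on $Ng$ is $1$.
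\end{proof}

We use the following standard results.
\begin{itemize}
\item (Baer--Suzuki) A $p$-element of a finite group $H$ lies in $O_p(H)$ if it generates a $p$-group with each of its conjugates.
\item (Borel--Tits) In a simple group of Lie type, the normalizer of a nontrivial $p$-subgroup lies in a proper parabolic subgroup.
\item (Dickson) For odd $q$, two noncommuting elements of order $p$ in $\SL_2(q)$ generate a group containing $-1$.
\item (Nagell, Ljunggren \cite{Nag,Lj}) If $r$ is prime, then $q^2+q+1=r^e$ implies $e=1$, and $q^2+q+1=3r^e$ implies $e\le2$. It is elementary that $2^f\pm1=r^e$ implies $e=1$ or $r^e=9$.
\item (Zsigmondy) For $k\ge2$ there is a prime modulo which $p$ has order $k$, unless $p^k=64$, or $k=2$ and $p+1$ is a power of $2$.
\end{itemize}
For $e\ge3$ let $s_e$ be a prime modulo which $p$ has order $ef$. In the exceptional cases put $s_6=9$ if $q=2$, and $s_3=7$ if $q=4$. For fixed $q$ the numbers $s_e$ are pairwise coprime. Note also that an element of $\F_{q^e}^\times$ of order at least $q^{e/2}$ generates $\F_{q^e}$ over $\F_p$.

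\section{A reduction theorem}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose $G$ is not affine, so that all its minimal normal subgroups are nonabelian. Let $N=T_1\times\dots\times T_k$ be one of them, with the $T_i$ simple, and let $N_1$ be a maximal subgroup of $N$ containing $N\cap H$. Some $T_i$ is not contained in $N_1$. It is then transitive on the cosets of $N_1$, so some $x\in T_i$ fixes none of them. As $N$ is transitive on $\Omega$, the element $x$ is a derangement on $\Omega$. It centralizes the other $T_j$ and every other minimal normal subgroup. By Lemma \ref{cent} there are none of either, so $G$ is almost simple.
\end{proof}

\section{Almost simple groups}

The main step is the following statement about simple groups.

\begin{proposition}\label{simple}
Let $G$ be a nonabelian simple primitive group satisfying $(\star)$. Up to isomorphism, $(G,H)$ is one of
$$(\mathrm{M}_{11},\LL_2(11)),\quad(\LL_3(q),\PP_1),\quad(\LL_2(q),\PP_1),\quad(\LL_2(q),\DD_{2(q\pm1)}),$$
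where $q$ is even in the last case, and $q\ge8$ for $\DD_{2(q+1)}$.
\end{proposition}

We assume its hypotheses in Sections 4.1--4.6. Thus $H$ is maximal, it meets every class of elements whose order is not a prime power, and no two derangements have coprime orders.

\subsection{Sporadic groups and small cases}

For $G$ in Table \ref{spor}, let $\Sigma$ consist of the prime divisors of $|G|$ and the element orders listed. An entry $k^*$ records that $G$ has at least two classes of cyclic subgroups of order $k$ whose centralizers do not have prime power order. By $(\star)$ and Lemma \ref{cent}:
\begin{itemize}
\item[(i)] $H$ has elements of each order in $\Sigma$ that is not a prime power;
\item[(ii)] of any two coprime members of $\Sigma$, at least one is an element order of $H$;
\item[(iii)] for an entry $k^*$, $H$ has at least two classes of cyclic subgroups of order $k$.
\end{itemize}
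The maximal subgroups are listed in \cite{ATLAS,Wilson}, in \cite{DLP} for the Monster, and in \cite{BHR} for $\Omega_7(5)$. Only $\LL_2(11)<\mathrm{M}_{11}$ passes all three tests. For example, in $\mathrm{McL}$ the only maximal subgroup that has an element of order $30$ and misses at most one prime is $2.\mathrm{A}_8$, and it has no element of order $9$ or $11$.

\begin{table}[h]
$$\begin{array}{ll|ll|ll|ll}\hline
\mathrm{M}_{11}&6,8&\mathrm{Co}_1&35&\mathrm{Suz}&18&\UU_4(3)&8,9\\
\mathrm{M}_{12}&3^*,10&\mathrm{Co}_2&18,28&\mathrm{He}&7^*&\UU_5(2)&15,18\\
\mathrm{M}_{22}&8&\mathrm{Co}_3&21&\mathrm{HN}&25&\Sp_6(2)&9,12^*,15\\
\mathrm{M}_{23}&14&\mathrm{Fi}_{22}&21&\mathrm{O'N}&12&\Omega_7(3)&14,15,18\\
\mathrm{M}_{24}&21&\mathrm{Fi}_{24}'&33&\mathrm{Ru}&24&\Omega_7(5)&62,63\\
\mathrm{J}_2&5^*,12&\mathrm{HS}&15,20&{}^2F_4(2)'&10,16&\Omega_8^+(2)&5^*,9\\
\mathrm{J}_3&12&\mathrm{McL}&9,30&G_2(3)&8,9&\PO_8^+(3)&5^*,14\\ \hline
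\multicolumn{8}{l}{\mathrm{J}_1,\ \mathrm{J}_4,\ \mathrm{Fi}_{23},\ \mathrm{Th},\ \mathrm{Ly},\ \mathbb{B},\ \mathbb{M}:\ \text{the primes suffice}}\\ \hline
\end{array}$$
\caption{Test orders}\label{spor}
\end{table}

\subsection{Alternating groups}

We treat $\mathrm{A}_5$ and $\mathrm{A}_6$ as $\LL_2(4)$ and $\LL_2(9)$, so let $G=\mathrm{A}_n$ with $n\ge7$. A $3$-cycle commutes with an involution, so $H$ contains a $3$-cycle. By Jordan's theorem, $H$ is not primitive on $\{1,\dots,n\}$.

If $n$ is odd, let $x$ have cycle type $(2,2,n-4)$. If $n$ is even, let $x$ have type $(k,n-k)$, where $1<k<n/2$ and $(k,n)=1$. The order of $x$ is not a prime power, so we may assume $x\in H$. Some power of $x$ is a cycle whose length is coprime to $n$ and exceeds every proper divisor of $n$. Such a cycle preserves no nontrivial block system, so $H$ is intransitive.

For even $n$, the group $H$ therefore fixes a $k$-set, with $k$ odd. The elements of types $(2,n-2)$ and $(4,n-4)$ are derangements of even order, so $n-2$ and $n-4$ are both powers of $2$. This is impossible. For odd $n$, the group $H$ fixes a set of size $2$ or $4$. An $n$-cycle is a derangement, and so is an element of type $(1,3,n-4)$ or $(1,1,n-2)$, respectively. As $n$ is coprime to $n-4$ and to $n-2$, this contradicts $(\star)$.

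\subsection{Groups of small rank}

Here we use the maximal subgroups listed in \cite[Chapter 8]{BHR}, and in \cite{Malle} for ${}^2F_4(q)$.

Let $G=\LL_2(q)$ and $d=(2,q-1)$. Then $H$ has elements of two of the coprime orders $p$, $(q-1)/d$, $(q+1)/d$. For $q\ne5,7,9$ this leaves $\PP_1$ and, for even $q$, the groups $\DD_{2(q\pm1)}$. We have $\LL_2(5)\cong\LL_2(4)$, and $\DD_{10}$ is $\PP_1$ in $\LL_2(5)$. For $q=7$ the remaining maximal subgroups are the parabolics of $\LL_3(2)$. For $q=9$ they are $\mathrm{S}_4$ and $\mathrm{A}_5$. These miss a class of elements of order $3$, as well as all elements of order $5$ and $4$, respectively.

In $\LL_3(4)$ the nonparabolic maximal subgroups are $\mathrm{A}_6$, $\LL_2(7)$ and $3^2{:}Q_8$. The first two miss a class of elements of order $4$ and one of the primes $5,7$. The last misses both primes.

A Suzuki or Ree group has two cyclic maximal tori whose orders multiply to $q^2+1$, $q^2-q+1$ or $q^4-q^2+1$, for types ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$ respectively. These two orders and $q-1$ are pairwise coprime element orders, and no maximal subgroup has elements of two of them. So these groups do not occur.

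The other families of small rank are in Table \ref{low}. Its second column gives element orders that are not prime powers, and so occur in $H$. In the rows marked $\dagger$, the group $G$ has two classes of cyclic subgroups of that order, and $H$ must contain both. The third column lists the maximal subgroups that qualify, and the fourth gives two derangements of coprime orders. In the $\UU_3(q)$ row, $\omega$ has order $q+1$ and the basis is orthonormal. In the last row $H$ has a cyclic Sylow $s_3$-subgroup, whereas $G$ has at least two classes of subgroups of order $s_3$. Only the parabolics of $\LL_3(q)$ survive.

\begin{table}[h]\small
$$\begin{array}{llll}\hline
G&\text{Order}&H&\text{Derangements}\\ \hline
\LL_3(q),\ q\ne2,4&(q^2-1)/(3,q-1)&\PP_1,\PP_2&\\
&\quad(6,14\text{ if }q=3,7)&&\\
\UU_3(q),\ q\ge3&(q^2-1)/(3,q+1)&\PP_1&s_6;\ \mathrm{diag}(1,\omega,\omega^{-1})\\
&\quad(12,10\text{ if }q=3,5)&\text{type }\mathrm{GU}_2\times\mathrm{GU}_1&s_6;\ \text{regular unipotent}\\
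\LL_4(q),\ q\ge3&(q^2+1)(q+1)/(4,q-1)&\text{type }\mathrm{GL}_2(q^2)&s_3;\ \text{transvection}\\
\UU_4(q),\ q\ge4&(q^3+1)/(4,q+1)&\text{type }\mathrm{GU}_3\times\mathrm{GU}_1&s_4;\ \text{regular unipotent}\\
\Sp_4(2^f),\ f\ge2&q^2-1\ \dagger&\text{none}&\\
G_2(q),\ q\ge4&q^2-1\ \dagger&\text{type }\SL_2(q)\circ\SL_2(q)&s_3;\ s_6\\
{}^3D_4(q)&p(q^3+1)\text{ and }p(q^3-1)&q^{1+8}{:}\SL_2(q^3).(q-1),&s_3;\ s_{12}\\
&&\text{type }\SL_2(q^3)\circ\SL_2(q)&\\ \hline
\end{array}$$
\caption{Groups of small rank}\label{low}
\end{table}

\subsection{Root subgroups}

Since $\LL_4(2)\cong\mathrm{A}_8$ and $\UU_4(2)\cong\PSp_4(3)$, it remains to exclude
$$\LL_n(q),\ \UU_n(q)\ (n\ge5),\quad\PSp_n(q)\ (n\ge4),\quad\PO_n^\epsilon(q)\ (n\ge7),\quad F_4(q),\ E_6^\epsilon(q),\ E_7(q),\ E_8(q),$$
other than $\Sp_4(2^f)$ and the groups in Table \ref{spor}. \emph{For even $q$ we regard $\Sp_{2m}(q)$ as $\Omega_{2m+1}(q)$, a group of type $B_m$.}

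Let $Z$ be the centre of the root group of the highest root, so $|Z|=q$. By a \emph{root subgroup} we mean a conjugate of $Z$. Write $P=N_G(Z)=QL$, with unipotent radical $Q$ and Levi factor $L$. Let $Z^-$ be the root subgroup for the lowest root, and put $S=\la Z,Z^-\ra\cong\SL_2(q)$. The group $L_0=O^{p'}(L)$ centralizes $S$. The following facts are standard consequences of the Bruhat decomposition and the commutator relations; see \cite[\S4]{CKS} and \cite[\S3.2]{GLS}.
\begin{itemize}
\item[(R1)] Distinct root subgroups meet trivially. Either they commute, or they generate a conjugate of $S$ (they are \emph{opposite}), or they are simultaneously conjugate to long root groups $X_\alpha,X_\beta\le Q$ with $[X_\alpha,X_\beta]=Z$. In the last case $\la X_{\pm\alpha},X_{\pm\beta}\ra$ is $\SL_3(q)$ modulo scalars.
\item[(R2)] $Q$ acts regularly on the root subgroups opposite to $Z$, and $\la Q,Z^-\ra=G$. Also $Q'=\Phi(Q)=Z$. We have $Z(Q)=Z$, except in types $B_m$ and $F_4$ with $p=2$, where $Z(Q)$ is elementary abelian. For odd $p$, the involution in $S$ inverts $Q/Z$.
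\end{itemize}

Let $\X$ be the set of root subgroups meeting $H$ nontrivially. If $1\ne z\in Z$ and $1\ne y\in L_0$ is semisimple, then $zy$ has a conjugate in $H$. Hence $\X\ne\emptyset$, and we may assume $Z\in\X$. Put
$$M=(H\cap Q)Z/Z,$$
and let $K$ be the image of $H\cap QL_0$ in $L_0$. Then $M$ is an $\F_pK$-submodule of $Q/Z$.

\begin{proposition}\label{key}
Suppose $O_p(H)=1$. Then each member of $\X$ is opposite to a member of its own $H$-orbit, and one of the following holds.
\begin{itemize}
\item[(a)] $H$ has at least two orbits on $\X$, and members of different orbits commute.
\item[(b)] $p$ is odd, and $H$ permutes a nonempty set of pairwise commuting conjugates of $S$, each containing a member of $\X$.
\item[(c)] $H$ is transitive on $\X$, and $K$ contains an $L$-conjugate of every semisimple element of $L_0$. Moreover $M\not\le Z(Q)/Z$ and $M\ne Q/Z$.
\end{itemize}
\end{proposition}

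\begin{proof}
The first assertion follows from the Baer--Suzuki theorem and (R1).

\emph{Step 1. Noncommuting members $Z_1,Z_2$ of $\X$ are $H$-conjugate.} If they are opposite, then $H\cap Z_1$ and $H\cap Z_2$ are Sylow $p$-subgroups of $H\cap\la Z_1,Z_2\ra$, and we are done.

Otherwise, conjugate so that $Z_1=X_\alpha$ and $Z_2=X_\beta$, and choose $1\ne z_i\in H\cap Z_i$. The commutator $[z_1,z_2]$ shows that $Z\in\X$, so $\X$ has a member opposite to $Z$. Conjugating by an element of $Q$, we may take this member to be $Z^-$. Choose $1\ne z'\in H\cap Z^-$. Since $Q'=Z$, we still have $z_1\in X_\alpha Z$ and $z_2\in X_\beta Z$. So $z_1,z_2,z'$ are transvections in the group $\SL_3(q)$ of (R1).

The root subgroups of $\SL_3(q)$ correspond to flags in the projective plane, and two are opposite when neither point lies on the other's line. Up to duality, $Z=(a,\ell)$, $Z_1=(a_1,\ell)$ and $Z_2=(a,\ell_2)$. As $Z^-$ is opposite to $Z$, the line $\ell^{z'}$ does not contain $a$. Now $z_2$ fixes $\ell$ and moves $a_1$, so $Z_1^{z'}$ and $Z_1^{z_2z'}$ have the same line $\ell^{z'}$ and different points. At most one of these points lies on $\ell_2$. Hence some $H$-conjugate of $Z_1$ is opposite to $Z_2$, and the first case applies.

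So either (a) holds or $H$ is transitive on $\X$. Assume the latter.

\emph{Step 2. If $x\in P$ is not a derangement and some power of $x$ lies in $Z\setminus\{1\}$, then $x$ has a $P$-conjugate in $H$.} Indeed, if $x^g\in H$ then $Z^g\in\X$, so $Z^{gh}=Z$ for some $h\in H$. Then $gh\in P$ and $x^{gh}\in H$.

Taking $x=zy$, we see that every semisimple $y\in L_0$ has a $P$-conjugate in $H$. This gives the assertion about $K$.

\emph{Step 3. Either (b) holds or $M\not\le Z(Q)/Z$.} Suppose $p=2$. Then $Q$ contains an element $x$ of order $4$ lying in a subsystem subgroup $\SL_3(q)$, or $\SU_3(q)$ if $G$ is unitary. This subgroup centralizes a nontrivial element of odd order. (For $\Omega_7(q)$ and $\Omega_8^+(q)$ we have $q\ge4$, and we use the scalars of $\mathrm{GL}_3(q)$.) By Lemma \ref{cent}, $x$ is not a derangement. Since $x^2\in Z$, Step 2 gives an element of order $4$ in $H\cap Q$, and it lies outside $Z(Q)$.

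Now suppose $p$ is odd and $H\cap Q\le Z$. By (R1) and transitivity, any two members of $\X$ commute or are opposite. Let $Z'\in\X$ be opposite to $Z$. By Dickson's theorem, $H$ contains the involution $i$ of $\la Z,Z'\ra$. Any other member of $\X$ opposite to $Z$ has the form $(Z')^v$ with $v\in Q$, and likewise $i^v\in H$. Thus $i\,i^v\in H\cap Q\le Z$. As $i\,i^v\equiv v^2$ modulo $Z$, we get $v\in Z$.

So for each $Y\in\X$, all members of $\X$ opposite to $Y$ lie in one conjugate $S_Y$ of $S$ containing $Y$. A member of $\X$ outside $S_Y$ is opposite to no member inside it, and therefore centralizes $S_Y$. Hence (b) holds.

\emph{Step 4. $M\ne Q/Z$.} Otherwise $Q\le H$, because $Z=\Phi(Q)$. By transitivity every member of $\X$ then lies in $H$, including one opposite to $Z$. Now (R2) gives $H=G$.
\end{proof}

\subsection{Exceptional groups}

\begin{lemma}
$G$ is not of type $F_4$, $E_6^\epsilon$, $E_7$ or $E_8$.
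\end{lemma}
\begin{proof}
For $e$ in the second column below, the prime $s_e$ divides $|G|$, but it divides neither $|S|$ nor the order of a proper parabolic subgroup.
$$\begin{array}{llllll}\hline
G&e&L_0&\dim_{\F_q}Q/Z&e_1&e_2\\ \hline
F_4&8,12&C_3&14&&\\
E_6&9,12&A_5&20&5&6\\
{}^2E_6&12,18&{}^2A_5&20&10&6\\
E_7&14,18&D_6&32&8&10\\
E_8&24,30&E_7&56&14&18\\ \hline
\end{array}$$
One of these two primes, say $s$, differs from $r$ and so divides $|H|$. By Borel--Tits, $O_p(H)=1$. By Borel--Tits and the Frattini argument, $s$ divides the order of every normal subgroup of $H$ whose order is divisible by $p$.

This excludes (a): the groups $H\cap Y$, for $Y$ in one orbit, generate a normal subgroup that centralizes a root subgroup and so lies in a parabolic. It also excludes (b): the intersections of $H$ with the commuting conjugates of $S$ generate a normal subgroup of order prime to $s$. So (c) holds.

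In type $E$, the module $Q/Z$ is minuscule. Choose $y_i\in L_0$ of order $s_{e_i}$, taking $y_2\in\Sp_6(q)$ when $e_2=6$. The weights show that $y_1$ has no eigenvalue $1$ on $Q/Z$, and that all but two eigenvalues of $y_2$ have order $s_{e_2}$. (For $E_8$, compute in the subgroups of type $\SU_8(q)$ and $\SU_3(q^3)$.) Both elements have conjugates in $K$, so $|M|=q^d$, where $e_1$ divides $d$ and $d\equiv0,1$ or $2\pmod{e_2}$. In each row this forces $M=0$ or $M=Q/Z$, a contradiction.

In type $F_4$, the group $K\le\Sp_6(q)$ has elements of orders $q^3+1$, $q^3-1$ and $q^2+1$. No maximal subgroup of $\Sp_6(q)$ does \cite[Tables 8.28, 8.29]{BHR}, so $K=L_0$. For odd $q$ the module $Q/Z$ is irreducible over $\F_p$, a contradiction.

For even $q$, the composition factors are the natural module $Z(Q)/Z$ and the spin module $Q/Z(Q)$, so $M$ is a complement to $Z(Q)/Z$. These factors have no common constituent for the torus $C_{q+1}^3\le\Sp_2(q)^3$. Hence $M$ is the span of the long root groups in $Q/Z$. By the commutator relations, this span is not invariant under the short root groups of $L_0$.
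\end{proof}

\subsection{Classical groups}

Let $V$ be the natural module, of dimension $n$. For $\Sp_n(q)$ with $q$ even, this is the symplectic module. We say that $G$ has \emph{orthogonal type} if it is orthogonal, or symplectic with $q$ even.

\begin{lemma}\label{irr}
$H$ is irreducible on $V$. In particular, $O_p(H)=1$.
\end{lemma}
\begin{proof}
Consider the three elements in the relevant row of Table \ref{three}. Here $[a]$ is an irreducible block of dimension $a$, nondegenerate if there is a form. The symbol $[h,h^*]$ is a dual pair of irreducible totally singular blocks of dimension $h$, and $u_a$ is a regular unipotent element on a nondegenerate $a$-space. Irreducible blocks within one element are chosen nonisomorphic.

The elements involving $u_a$ do not have prime power order. The others are chosen with order in $G$ divisible by the number shown. For $\PSp_4(q)$ and $\PO_8^+(q)$ we replace $s_h$ by a prime divisor of $q^2-1$, and for $\UU_6(q)$ we replace $s_n$ by $s_3$. The numbers in each row are then pairwise coprime, so at most one of the three elements is a derangement.

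The invariant subspaces can be read off from the blocks. No two elements in a row fix proper nonzero subspaces of the same dimension and isometry type.
\end{proof}

\begin{table}[h]
$$\begin{array}{llll}\hline
\LL_n&[n]:\ s_n&[n-1]+[1]:\ s_{n-1}&[n-2]+[2]:\ s_{n-2}\\
\UU_n,\ n\text{ odd}&[n]:\ s_{2n}&[h,h^*]+[1]:\ s_{n-1}&[n-2]+u_2\\
\UU_n,\ n\text{ even}&[n-1]+[1]:\ s_{2n-2}&[h,h^*]:\ s_n&[n-3]+[3]:\ s_{2n-6}\\
\PSp_n&[n]:\ s_n&[h,h^*]:\ s_h&[n-2]+u_2\\
\Omega_n,\ nq\text{ odd}&[n-1]+[1]:\ s_{n-1}&[h,h^*]+[1]:\ s_h&[n-3]+u_3\\
\PO_n^-&[n]:\ s_n&[h,h^*]+[2]:\ s_h&[n-2]+I_2:\ s_{n-2}\\
\PO_n^+&[n-2]+[2]:\ s_{n-2}&[h,h^*]:\ s_h&[n-4]+[4]:\ s_{n-4}\\ \hline
\end{array}$$
\caption{Three elements, at most one of which is a derangement}\label{three}
\end{table}

\begin{lemma}
Cases {\rm(a)} and {\rm(b)} of Proposition \ref{key} do not occur.
\end{lemma}
\begin{proof}
Put $W=[V,S]$, so that $V=W\oplus C_V(S)$. The dimension $w$ of $W$ is $4$ in orthogonal type and $2$ otherwise. A root subgroup centralizing $S$ has its commutator space in $C_V(S)$, with one exception: in orthogonal type it may lie in the second factor $S^*$ of $\Omega_4^+(q)=S\circ S^*$, which also has commutator space $W$.

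In case (b), take $S$ to be one of the commuting conjugates. Then every $H$-image of $W$ equals $W$ or lies in $C_V(S)$.

In case (a), take $S$ to be generated by two members of one orbit $\X_1$, and let $\X_2$ be another orbit. The group $\la\X_2\ra$ fixes no nonzero vector, by Lemma \ref{irr}, so some member of $\X_2$ acts nontrivially on $W$. Hence $G$ has orthogonal type and this member lies in $S^*$. So do its opposites in $\X_2$, which gives $S^*\le\la\X_2\ra$. Thus every $H$-conjugate of $S$ centralizes $S^*$, and again every $H$-image of $W$ equals $W$ or lies in $C_V(S)$.

In both cases, by Lemma \ref{irr}, $V$ is the direct sum of the $H$-images of $W$. Note that $p$ is odd if $w=2$. Choose $t\in G$ acting irreducibly on $[V,t]$, with $(|t|,\dim[V,t])$ equal to
$$(s_3,3),\qquad(s_6,3),\qquad(s_4,4),\qquad(s_6,6)$$
in the linear, unitary, odd symplectic and orthogonal types, respectively. Suppose $t\in H$. A nontrivial cycle of $t$ on the summands has length at least $5$ if $w=2$, and at least $3$ if $w=4$. Either would give $\dim[V,t]\ge8$. So $t$ fixes every summand, which is impossible as $\dim[V,t]>w$. The same applies to the conjugates of $t$, so $t$ is a derangement.

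But $t$ centralizes a nontrivial $p$-element, contrary to Lemma \ref{cent}, unless $G$ is $\PO_8^+(q)$ or $\PSp_4(q)$. In the first case $q\ge4$, and $t$ centralizes a nontrivial element of order dividing $q+1$. In the second there are two summands and $p$ is odd, so a regular unipotent element is another derangement.
\end{proof}

\begin{lemma}
Case {\rm(c)} of Proposition \ref{key} does not occur.
\end{lemma}
\begin{proof}
\emph{Case 1. $G=\PSp_n(q)$ with $q$ odd.} Here $Q/Z$ is the natural module for $L_0=\Sp_{n-2}(q)$. An element of order $q^{n/2-1}+1$ acts irreducibly on it over $\F_p$, contrary to $0\ne M\ne Q/Z$.

\smallskip
\emph{Case 2. $G=\UU_n(q)$.} Here $Q/Z$ is the natural module for $\SU_m(q)$, where $m=n-2\ge3$. If $m$ is odd, an element of order $s_{2m}$ is irreducible over $\F_p$ (recall that $G\ne\UU_5(2)$). Let $m$ be even. An element of order $(q^m-1)/(q+1)$ with two totally singular blocks shows that $|M|=q^m$. An element $[m-1]+[1]$ of order $q^{m-1}+1$ shows that $|M|\le q^2$ or $|M|\ge q^{2m-2}$. These are incompatible.

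\smallskip
\emph{Case 3. $G=\LL_n(q)$.} The group $Z$ has a centre $\la v\ra$ and an axis. Let $A$ and $B$ be the groups of all transvections with this centre and this axis, respectively. Then $Q/Z=A/Z\oplus B/Z$ is the sum of the natural module for $\SL_m(q)$ and its dual, where $m=n-2\ge3$. By Step 2 of Proposition \ref{key}, we may assume that $H$ contains an element $y\in L_0$ of order $(q^m-1)/(q-1)$. This order exceeds $q^{m/2}+1$, so the two summands are irreducible and nonisomorphic $\F_p\la y\ra$-modules. By duality we may assume that $M=A/Z$.

Now $H$ contains $[H\cap A,y]=[A,y]$, a nonzero $\F_q$-subspace of $A$. So $H$ contains a full root subgroup. By transitivity on $\X$ it contains $Z$, and hence $A$. The $H$-images of $v$ span $V$, so $H$ contains all elementary matrices with respect to some basis. Thus $H=G$, a contradiction.

\smallskip
\emph{Case 4. $G$ has orthogonal type.} Here $L_0$ is a central product of $\SL_2(q)$ and $\Omega(V_0)$, and $Q/Z=\F_q^2\otimes V_0$. The orthogonal space $V_0$ has dimension $m=n-4$, or $m=n-3$ if $G$ is symplectic. If $R$ is the radical of its bilinear form, then $Z(Q)/Z=\F_q^2\otimes R$. Since the groups in Table \ref{spor} are excluded, $q\notin\{2,3,5\}$ when $m=3$, and $q\ge4$ when $V_0$ has type $4^+$.

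An element of order $q+1$ in $\SL_2(q)$ generates the ring $\F_{q^2}$. If $q\ge4$, then together with any element of order $q-1$ it generates $\mathrm{Mat}_2(\F_q)$.

Put $K_0=K\cap\Omega(V_0)$. We claim that \emph{$V_0$ is the only $K_0$-invariant subspace not contained in $R$.}
\begin{itemize}
\item If $m$ is odd, $K_0$ contains an element $y_1=[m-1]+[1]$. So the claim can fail only if $K_0$ fixes the hyperplane $[V_0,y_1]$, which has minus type. But $K_0$ also contains an element that fixes a hyperplane of plus type and has no eigenvalue $\pm1$ on it. This element fixes no other nondegenerate hyperplane.
\item If $V_0$ has minus type, use an element $[m]$.
\item If $V_0$ has plus type and $m\ge6$, use $[m-2]+[2]$ and $[h,h^*]$.
\item If $V_0$ has type $4^+$, apply the remark on $\mathrm{Mat}_2(\F_q)$ to both factors of $\Omega_4^+(q)$.
\end{itemize}
If $q\ge4$, the same remark gives $M=\F_q^2\otimes U$ for a $K_0$-invariant subspace $U\not\le R$. Then $M=Q/Z$, a contradiction.

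Let $q\le3$. Then $M$ is a $K_0$-invariant $\F_{q^2}$-subspace of $\F_{q^2}\otimes V_0$. By the claim, $E=\mathrm{End}_{K_0}(V_0/R)$ is a field, and it is closed under taking adjoints. We show that $E=\F_q$. If $m$ and $q$ are odd, this holds because $E$ preserves the fixed line of $y_1$. Otherwise $V_0/R$ has even dimension at least $4$, and $K_0$ contains an element with a block $[2]$ and an element with a block $[4]$, each of multiplicity one. The first shows that $E\subseteq\F_{q^2}$ and that the adjoint acts on $E$ as $\lambda\mapsto\lambda^q$. The second shows that it acts as $\lambda\mapsto\lambda^{q^2}$. So $E=\F_q$.

Thus $V_0/R$ is absolutely irreducible, and $M$ maps onto $\F_{q^2}\otimes V_0/R$. As $M$ is proper, $R\ne0$ and $M$ is a complement to $\F_{q^2}\otimes R$. Hence $M=\F_{q^2}\otimes[V_0,y_1]$, and $[V_0,y_1]$ is $K_0$-invariant. This contradicts the claim.
\end{proof}

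This proves Proposition \ref{simple}.

\subsection{Proof of Theorem \ref{t2}}

Let $G$ be almost simple and primitive with socle $G_0$, and suppose $(\star)$ holds. Put $H_0=H\cap G_0$, and let $H_1$ be a maximal subgroup of $G_0$ containing $H_0$. A derangement on $G_0/H_1$ is a derangement on $\Omega$, so $(G_0,H_1)$ is one of the pairs in Proposition \ref{simple}.

If $G_0=\mathrm{M}_{11}$, then $G=G_0$. This group has one class of cyclic subgroups of each of the orders $1,2,3,4,5,6,8,11$, and $\LL_2(11)$ misses just $4$ and $8$. This gives the last row of Table \ref{main}.

In the other cases, the derangements on $G_0/H_1$ are exactly the nontrivial elements in the conjugates of a cyclic torus $T$, where
$$|T|=\frac{q^2+q+1}{(3,q-1)}\ \text{ for }\LL_3(q),\qquad
|T|=\frac{q+1}{(2,q-1)}\ \text{ for }\PP_1,\ \DD_{2(q-1)}\text{ in }\LL_2(q),$$
and $|T|=q-1$ for $\DD_{2(q+1)}$. So $G_0$ satisfies $(\star)$ on $G_0/H_1$ if and only if $T$ is an $r$-group. With the Diophantine results of Section 2, this gives precisely the simple groups in Table \ref{main}, with the stated sets $\Ed(G)$. Note that $r\ne p$.

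\smallskip
\emph{The stabilizer is $H=N_G(H_1)$, and $H_0=H_1$.} If $H_1$ is dihedral, then $H_0$ contains its cyclic subgroup of index $2$, and $H$ normalizes this subgroup.

Suppose $H_1=\PP_1$. Then $H_0$ contains a regular unipotent element, so it fixes a unique projective point. If $G_0=\LL_3(q)$ and $H$ contained a duality, then $H_0$ would also fix a line. This would be the unique line fixed by the regular unipotent element, so $H_0$ would lie in a Borel subgroup. An element $[2]+[1]$ would then be a derangement of order prime to $r$. Hence $G$ consists of collineations and $H$ fixes the point. In both cases the assertion follows from the maximality of $H$.

\smallskip
\emph{Points and pairs.} Suppose $H_1$ is $\PP_1$ or $\DD_{2(q-1)}$. Then $G_0=\LL_n(q)$ with $n\in\{2,3\}$, and $\Omega$ is the set of projective points or of pairs of points. Each coset of $G_0$ in $G$ contains a product of a diagonal and a field automorphism, which fixes two points. For pairs $q$ is even, and a field automorphism fixes the three pairs defined over $\F_2$. By Lemma \ref{coset}, every coset contains a derangement, so $G/G_0$ is an $r$-group. Its order divides $(n,q-1)f$.

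A prime modulo which $p$ has order $nf$ divides $|T|$ and exceeds $nf$. If such a prime exists, it equals $r$, and so $G=G_0$. Otherwise Zsigmondy's theorem leaves three cases.
\begin{itemize}
\item $G_0=\LL_3(4)$. Then $r=7$ and $G=G_0$.
\item $G_0=\LL_2(q)$ with $q=2^{e+1}-1$ prime. The derangements of $\mathrm{PGL}_2(q)$ are the nontrivial elements of its cyclic tori of order $2^{e+1}$, as in Table \ref{main}.
\item $G_0=\LL_2(8)$, with $r=3$. This is treated next.
\end{itemize}

\smallskip
\emph{The remaining groups.} We are left with $G=\PGaL_2(2^f)=G_0\la\phi\ra$, where $\phi$ is a field automorphism of odd prime order $f$. Either $H_1=\DD_{2(q+1)}$, or $f=3$. Every element of $G\setminus G_0$ is an $f$-element or is conjugate into $C_G(\phi)=\SL_2(2)\times\la\phi\ra$. For $f\ge5$ this holds because $\la\phi\ra$ is a Sylow $f$-subgroup, and for $f=3$ see \cite{ATLAS}.

Suppose $H_1=\DD_{2(q+1)}$. Then $H$ is the normalizer of a subgroup of order $3$ in $G_0$, so it contains a conjugate of $C_G(\phi)$. Its index $q(q-1)/2$ is prime to $f$. Hence all derangements lie in $G_0$, and $\Ed(G)=\{q-1\}$.

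Finally, suppose $f=3$ and $H_1$ is $\PP_1$ or $\DD_{14}$. An element of order $6$ in $C_G(\phi)$ induces a transposition on the three points defined over $\F_2$, so it fixes a point and a pair. Hence all derangements are $3$-elements, and $\Ed(G)=\{3,9\}$. \qed

\section{Affine groups}

\begin{proof}[Proof of Theorem \ref{t3}]
The nontrivial translations are derangements of order $p$. So if $(\star)$ holds, then $r=p$, and $C_H(v)$ is a $p$-group for each $0\ne v\in V$ by Lemma \ref{cent}. These centralizers are, up to conjugacy, the two-point stabilizers.

Conversely, suppose they are $p$-groups, and let $g\in G$ have nontrivial $p'$-part $x$. Then $x$ fixes the centroid of any $\la x\ra$-orbit on $V$, and it cannot fix two points. As $g$ commutes with $x$, it fixes the unique fixed point of $x$. So every derangement is a $p$-element.
\end{proof}

\end{document}
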